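\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{THA}{Theorem A}
\newtheorem*{THB}{Theorem B}
\newtheorem*{THC}{Theorem C}
\newtheorem*{THD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tH}{\widetilde{\mathcal{H}}}
\DeclareMathOperator{\rk}{rk}
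\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Hessians and Calabi-Yau varieties]{Polarized Hessians of smooth hypersurfaces and Calabi-Yau varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every dimension, the Hessian of a smooth cubic hypersurface is a Calabi-Yau variety with canonical singularities, unless the cubic is of Thom-Sebastiani type. In the latter case it still defines a log canonical pair. The same holds for smooth hypersurfaces of any degree $d\geq3$ in $\bP^n$, once the Hessian is replaced by a polarized version, which is an anticanonical divisor of $(\bP^n)^{d-2}$. We also show that the discriminant of any quadric bundle with smooth base and smooth total space is log canonical, and we compute its minimal log discrepancies. As applications, a general cubic of dimension at least three is determined among all smooth cubics by the function field of its Hessian, and the Hessian of every smooth cubic is GIT semistable.
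\end{abstract}

\maketitle

\section*{Introduction}

Let $f$ be a complex form of degree $d\geq3$ defining a smooth hypersurface $V(f)\subset\bP^n$, with $n\geq2$. The determinant $h_f$ of its Hessian matrix $H_f$ defines the Hessian hypersurface $\cH_f\subset\bP^n$. For $d=3$ this hypersurface has degree $n+1$, so it is a Calabi-Yau variety as soon as its singularities are canonical. This is the case for a \emph{general} cubic. One finds an elliptic curve for $n=2$ and a K3 surface with ten nodes for $n=3$ (see \cite{DvG}), while a natural desingularization with trivial canonical bundle was described by Adler \cite{AR} for $n=4$ and by Bricalli, Favale and Pirola \cite{BFP1} for all $n$.

Much less is known for an \emph{arbitrary} smooth cubic. By \cite{BFP1,BFP2}, the Hessian is reduced and the Hessian loci
$$\cD_k(f)=\{[x]\in\bP^n \ | \ \rk H_f(x)\leq k\}$$
have dimension at most $k-1$. The Hessian is reducible if $f$ is of Thom-Sebastiani type, that is, a sum of two forms in independent sets of variables. Extending a theorem of Segre \cite{Seg} on surfaces, Bricalli, Favale and Pirola proved in \cite{BFP2} that for $n\leq5$ it is irreducible and normal in all the other cases. They expect this to hold for every $n$, and they point out that it fails in degree $4$. Bricalli \cite{Bri} has recently studied the locus $\cD_2(f)$ from this point of view, and has shown that $\cH_f$ is never a cone. These results leave open, already for cubic threefolds, whether the Hessian of a special cubic is a Calabi-Yau variety or can be irreducible and uniruled.

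We answer this question in all dimensions, in a form which is valid in all degrees. Regard $f$ as a symmetric $d$-linear form, and define the \emph{polarized Hessian}
$$\tH_f=\{([x_1],\dots,[x_{d-2}]) \ | \ \det f(x_1,\dots,x_{d-2},\cdot,\cdot)=0\}\subset(\bP^n)^{d-2}.$$
It has multidegree $(n+1,\dots,n+1)$, so it is an anticanonical divisor. It cuts $\cH_f$ on the diagonal, and it coincides with $\cH_f$ for $d=3$.

\begin{THA}
Let $V(f)\subset\bP^n$ be any smooth hypersurface of degree $d\geq3$, with $n\geq2$. Then:
\begin{enumerate}[(1)]
\item the pair $((\bP^n)^{d-2},\tH_f)$ is log canonical;
\item $\tH_f$ is an irreducible and normal Calabi-Yau variety with canonical singularities if and only if $f$ is not of Thom-Sebastiani type.
\end{enumerate}
\end{THA}

Thus the Hessian of a smooth cubic is either a union of cones or a variety with rational singularities which is not uniruled. In particular, the expectation of \cite{BFP2} is correct. For $d\geq4$ we make no claim on the ordinary Hessian, which can be reducible, and even non-reduced, for forms which are not of Thom-Sebastiani type (see Remark \ref{REM:example}).

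Part (1) holds for any $n+1$ forms of the same degree without common zeros, and not only for the derivatives of $f$ (see Theorem \ref{THM:lc}). For quadrics, it says that the ramification divisor of \emph{every} quadratic endomorphism of $\bP^n$ gives a log canonical pair. Luo and Meng \cite{LM}, motivated by a conjecture of Gongyo, proved this for a general endomorphism of any degree. The case of quadrics also has the following local consequence.

\begin{THB}
Let $S$ be a smooth variety and let $\Delta\subset S$ be the discriminant of a quadric bundle over $S$ with smooth total space. Then $(S,\Delta)$ is log canonical. More precisely, if the quadric over the general point of an irreducible closed subset $Y\subsetneq S$ has corank $k$, then
$$\mld_Y(S,\Delta)=\codim_SY-k\geq0.$$
\end{THB}

Here $\mld_Y$ is the minimal log discrepancy at the generic point of $Y$. When $S$ is a surface, one recovers the classical fact that $\Delta$ is a nodal curve (see \cite{Bea}). Theorem B applies to the Hessian of a smooth cubic, and also to the discriminant of any smooth complete intersection of quadrics.

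Our first application concerns the reconstruction of $f$ from $\cH_f$. Ciliberto and Ottaviani \cite{CO} conjectured that, apart from plane cubics, a general form in at least three variables is determined by its Hessian, and they proved it for cubic surfaces. By \cite[Theorem C]{Bri}, a general cubic threefold of Waring rank $6$ shares its Hessian with no other smooth cubic. Theorem A allows us to show that the birational class of the Hessian is already enough. Let $\iota_f$ be the Steiner involution, which sends a general point $[x]\in\cH_f$ to the kernel of $H_f(x)$.

\begin{THC}
Let $n\geq4$, let $V(f)\subset\bP^n$ be a general cubic and let $V(g)\subset\bP^n$ be any smooth cubic. Every birational map $\cH_f\dashrightarrow\cH_g$ is of the form $\alpha$ or $\alpha\circ\iota_f$, where $\alpha$ is a projectivity mapping $V(f)$ onto $V(g)$.
\end{THC}

The second application strengthens, for cubics, the theorem of \cite{Bri} on cones.

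\begin{THD}
The Hessian of a smooth cubic $V(f)\subset\bP^n$, with $n\geq2$, is GIT semistable, and it is stable if and only if $f$ is not of Thom-Sebastiani type. In particular, the Hessian map induces a morphism from the whole moduli space of smooth cubics to the GIT moduli space of hypersurfaces of degree $n+1$.
\end{THD}

The proof of Theorem A is based on the scheme $G$ defined by $f(x_1,\dots,x_{d-1},\cdot)=0$. By theorems of Musta\c{t}\u{a} \cite{Mus1,Mus2}, the singularities of a divisor can be read from its jet schemes, and, as in the work of Bath and Musta\c{t}\u{a} \cite{BM}, the jets of $\tH_f$ can be compared with those of $G$. It is well known that $G$ has the expected dimension because it misses the diagonal (see \cite{Bir,BFP2}). This argument does not give the sharp bound for jets, and we add two observations to it. First, in the coordinates $x_1\pm x_2$ the scheme $G$ is a fibre product. It follows that a bad point $(x_1,x_2,\dots)$ of $G$ produces a whole line $\langle x_1,x_2\rangle$ of bad points of $\tH_f$. Second, a non-empty symmetric closed set which produces lines in this way must meet the diagonal. This proves part (1). For part (2) we also need an infinitesimal study of the Hessian loci of maximal dimension, in the spirit of \cite{BFP2}.

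Section \ref{SEC:preliminaries} fixes the notation and collects the results on pairs and jets that we use. Section \ref{SEC:lc} contains the proofs of Theorem A(1) and of Theorem B. Theorem A(2) is proved in Section \ref{SEC:canonical}, first for cubics and then in higher degree. Sections \ref{SEC:reconstruction} and \ref{SEC:stability} are devoted to Theorems C and D respectively.

\section{Preliminaries and notations}
\label{SEC:preliminaries}

We work over $\bC$. Throughout, $V$ is a vector space of dimension $N=n+1$, we set $V^\circ=V\setminus\{0\}$, and $\bP^n=\bP(V)$. We will often use that a linear map is finite on any closed cone which meets its kernel only at the origin.

\subsection{Forms and their decompositions}
We use the same letter for a form $f$ of degree $d$ on $V$ and for the symmetric $d$-linear form with $f(x,\dots,x)=f(x)$. We call $f$ \emph{smooth} if $f(x,\dots,x,\cdot)\neq0$ for all $x\in V^\circ$. In this case the gradient map of $f$ is finite, so $h_f\not\equiv0$. Up to a constant factor, $H_f(x)$ is the matrix of the bilinear form $f(x,\dots,x,\cdot,\cdot)$.

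\begin{definition}
The form $f$ is of \emph{Thom-Sebastiani type} (TS, for short) if there is a decomposition $V=V_1\oplus V_2$, with both summands non-zero, such that $f(v_1,v_2,\cdot,\dots,\cdot)=0$ for all $v_1\in V_1$ and $v_2\in V_2$.
\end{definition}

Such decompositions are detected by the \emph{centre} of $f$, introduced by Harrison \cite{Har}:
$$\cC(f)=\{A\in\End(V) \ | \ f(Ax,y,\cdot,\dots,\cdot)=f(x,Ay,\cdot,\dots,\cdot) \mbox{ for all } x,y\in V\}.$$

\begin{lemma}
\label{LEM:centre}
Let $f$ be smooth of degree at least $3$. Then $\cC(f)$ is spanned by the projectors of a decomposition $V=V_1\oplus\dots\oplus V_r$. The form $f$ is the sum of its restrictions $f_i$ to the $V_i$, and $\cC(f_i)=\bC$. In particular, $f$ is not TS if and only if $\cC(f)=\bC$, and this is an open condition on smooth forms.
\end{lemma}

\begin{proof}
For $A,B\in\cC(f)$, both $f(ABx,y,z,\dots)$ and $f(BAx,y,z,\dots)$ are equal to $f(x,Ay,Bz,\dots)$. Hence $\cC(f)$ is a commutative algebra. If $A^2=0$, then $f(Ax,Ax,\cdot,\dots,\cdot)=0$ for all $x$, so $A=0$ by smoothness. Thus $\cC(f)\simeq\bC^r$, and its primitive idempotents give the decomposition.
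\end{proof}

When $f$ is a cubic, we write $xy=f(x,y,\cdot)\in V^*$, as in the apolar ring, and we set
$$K_x=\{y\in V \ | \ xy=0\},\qquad \Gamma_f=\{([x],[y])\in\bP^n\times\bP^n \ | \ xy=0\}.$$
So $K_x$ is the kernel of $H_f(x)$, and $f$ is smooth if and only if $x^2\neq0$ for all $x\neq0$.

\subsection{Pairs and jet schemes}
Let $S$ be a smooth irreducible variety of dimension $s$ and let $D$ be an effective divisor on it. The \emph{log discrepancy} of a prime divisor $F$ on a smooth birational model $S'\to S$ is
$$a(F;S,D)=1+\ord_F(K_{S'/S})-\ord_F(D).$$
The pair $(S,D)$ is \emph{log canonical} if all these numbers are non-negative, and $\mld_Y(S,D)$ is their infimum over the divisors with centre $Y$. By a \emph{Calabi-Yau variety} we mean a normal projective variety $X$ with canonical singularities and trivial canonical bundle, such that $H^i(\cO_X)=0$ for $0<i<\dim X$. The last two conditions are automatic for an anticanonical divisor in a product of projective spaces.

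For $m\geq1$, let $R_m=\bC[t]/(t^m)$ and let $X[m]$ be the scheme of $R_m$-points, or \emph{jets}, of a scheme $X$. Reduction modulo $t$ sends a jet to its \emph{base point} in $X=X[1]$. We say that a set of jets \emph{dominates} a variety if its set of base points does. For $l\geq m$, the truncation $S[l]\to S[m]$ is locally trivial, with fibre an affine space of dimension $(l-m)s$.

\begin{theorem}
\label{THM:known}
With $S$ and $D$ as above, the following hold.
\begin{enumerate}[(a)]
\item \textup{(\cite[Theorem 7.5]{Kol})} If $B$ is a smooth divisor with no component in $D$, then $(S,B+D)$ is log canonical near $B$ if and only if $(B,D_{|B})$ is log canonical.
\item \textup{(\cite[5.50, 5.51]{KM})} A reduced divisor $D$ is normal with canonical singularities if and only if $a(F;S,D)>0$ for every $F$ whose centre has codimension at least $2$.
\item \textup{(\cite{Mus2})} $(S,D)$ is log canonical if and only if $\dim D[m]\leq m(s-1)$ for all $m$.
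\item \textup{(\cite{Mus1})} A reduced and irreducible divisor $D$ is normal with canonical (equivalently, rational) singularities if and only if $D[m]$ is irreducible for all $m$.
\end{enumerate}
\end{theorem}

\begin{remark}
\label{REM:cones}
Let $\delta$ be a non-zero polynomial on $V^r$, homogeneous of degree $N$ in each vector variable. It defines pairs on $V^r$, on $(V^\circ)^r$ and on $(\bP^n)^r$, and if one of them is log canonical, so are the other two. Indeed, after blowing up the origin in each factor, the crepant pull-back of the first pair is locally the product of the third one with $(\bC^r,\{z_1\cdots z_r=0\})$.
\end{remark}

\subsection{Jets of determinantal divisors}
Let $M$ be an $N\times N$ matrix of regular functions on $S$, and let $D$ be the zero scheme of $\det M$. Consider the incidence schemes
$$I=\{(y,p)\in\bC^N\times S \ | \ M(p)y=0\},\qquad I^\circ=I\cap\{y\neq0\}.$$
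For $\gamma\in S[m]$, let $\kappa(\gamma)$ be the dimension over $\bC$ of the kernel of $M(\gamma):R_m^N\to R_m^N$, and consider the closed sets
$$C_{m,j}=\{\gamma\in S[m] \ | \ \kappa(\gamma)\geq j\}.$$
The comparison between $D$ and $I^\circ$ in the next lemma is due to Bath and Musta\c{t}\u{a} \cite{BM}. We include a proof, since we also need the conditions on $C_{m,j}$.

\begin{lemma}
\label{LEM:jets}
\begin{enumerate}[(1)]
\item The following are equivalent:
\begin{enumerate}[(i)]
\item $\det M\not\equiv0$ and $(S,D)$ is log canonical;
\item $\codim C_{m,j}\geq j$ for all $m$ and $j$;
\item $\dim I[m]\leq ms$ for all $m$;
\item $\dim I^\circ[m]\leq ms$ for all $m$.
\end{enumerate}
\item If these conditions hold and $D$ is non-empty and irreducible, the following are equivalent:
\begin{enumerate}[(i)]
\item $D$ is normal with canonical singularities;
\item for all $m$ and all $j\geq1$, every component of $C_{m,j}$ of codimension $j$ dominates $D$;
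\item $I^\circ[m]$ is irreducible for all $m$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
Lift $\gamma\in S[m]$ to a $\bC[[t]]$-point of $S$, and let $\diag(t^{\lambda_1},\dots,t^{\lambda_N})$, with $0\leq\lambda_i\leq\infty$, be the Smith form of $M$ at this point. Then $\kappa(\gamma)=\sum\min(\lambda_i,m)$, while $\det M$ has order $\sum\lambda_i$. Hence, as sets, $D[m]=C_{m,m}$. Moreover, for $j\geq1$ and $l\geq\max(m,j)$,
\begin{equation}
\label{EQ:inclusion}
\mbox{the preimage of $C_{m,j}$ in $S[l]$ is contained in the preimage of $D[j]$.}
\end{equation}
We also stratify $I[m]$ by the order $a\in\{0,\dots,m\}$ of $y$. The stratum $\Sigma_m$, where $y=0$, is $S[m]$. For $a<m$, writing $y=t^ay'$, we see that the stratum $\Sigma_a$ is a bundle over $I^\circ[m-a]$ with fibre an affine space of dimension $as$.

(1) Conditions (i) and (ii) are equivalent by Theorem \ref{THM:known}(c), the equality $D[m]=C_{m,m}$ and \eqref{EQ:inclusion}. Conditions (ii) and (iii) are equivalent because the fibre of $I[m]\to S[m]$ over $\gamma$ has dimension $\kappa(\gamma)$. The stratification gives the equivalence of (iii) and (iv).

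(2) Note that $D$ is reduced. Assume (i). Then $D[j]$ is irreducible of codimension $j$ by Theorem \ref{THM:known}(d). By \eqref{EQ:inclusion}, a component of $C_{m,j}$ of codimension $j$ has the same preimage in $S[l]$ as $D[j]$, and this gives (ii).

Assume (ii). A component $C$ of $I^\circ[m]$ has dimension at least $ms$, by counting equations. If $j\geq1$ is the general value of $\kappa$ on its image in $S[m]$, this image is dense in a component of $C_{m,j}$ of codimension $j$. So $C$ dominates $D$. Over the smooth locus of $D$ the matrix has corank one and $I^\circ$ is a $\bC^*$-bundle. The jets of this bundle form an irreducible open subset of $I^\circ[m]$ which meets every component, whence (iii).

Assume (iii). A component $C$ of $D[m]=C_{m,m}$ has codimension at most $m$. The kernels of $M(\gamma)$, for $\gamma\in C$ general, sweep out an irreducible subset of $I[m]$ of dimension at least $ms$, not contained in $\Sigma_m$. It has the same closure as some $\Sigma_a$ with $a<m$, since these strata are irreducible of dimension at most $ms$. Hence $C$ dominates $D$, and it is the closure of the jets of the smooth locus of $D$. Now (i) follows from Theorem \ref{THM:known}(d).
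\end{proof}

\section{Log canonicity of polarized Hessians}
\label{SEC:lc}

In this section $n\geq0$ is arbitrary. Let $e\geq2$, let $W$ be a vector space of dimension $N$, and let $b:V^e\to W$ be a symmetric multilinear map such that
\begin{equation}
\label{EQ:nondeg}
b(x,\dots,x)\neq0\qquad\mbox{for all } x\in V^\circ.
\end{equation}
Set $M(x_2,\dots,x_e)=b(\cdot,x_2,\dots,x_e)$ and $\delta=\det M$.

\begin{theorem}
\label{THM:lc}
The polynomial $\delta$ is non-zero and defines a log canonical pair, both on $(\bP^n)^{e-1}$ and on $V^{e-1}$.
\end{theorem}

Theorem A(1) is the case $e=d-1$, $W=V^*$ and $b(x_1,\dots,x_{d-1})=f(x_1,\dots,x_{d-1},\cdot)$.

\subsection{Closed sets which meet the diagonal}
We begin with a statement of projective geometry.

\begin{lemma}
\label{LEM:diagonal}
Let $Z\subseteq(\bP^n)^e$ be a non-empty closed subset, stable under permutations of the factors. Assume that for every $(x_1,x_2,x_3,\dots,x_e)\in Z$ and every point $u$ in the span $\langle x_1,x_2\rangle$ there is $y\in\bP^n$ with $(y,u,x_3,\dots,x_e)\in Z$. Then $Z$ contains a point $(x,\dots,x)$.
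\end{lemma}

\begin{proof}
Let $Z_k$ be the image of $Z$ under the projection which forgets the first $k$ factors, so that $Z_e$ is a point. Write $x^{(k)}$ for $k$ copies of $x$. We prove by induction on $k\in\{1,\dots,e\}$ that for every $w\in Z_k$ there is $x$ with $(x^{(k)},w)\in Z$. This is clear for $k=1$.

Assume it for some $k<e$, take $w\in Z_{k+1}$, and consider the closed sets
$$F=\{a\in\bP^n \ | \ (a,w)\in Z_k\}\neq\emptyset,\qquad E=\{(x,a)\in\bP^n\times\bP^n \ | \ (x^{(k)},a,w)\in Z\}.$$
By induction $E$ projects onto $F$, so $\dim E\geq\dim F$. If $(x,a)\in E$ and $u\in\langle x,a\rangle$, the hypotheses give $y$ with $(x^{(k-1)},y,u,w)\in Z$. Hence $\langle x,a\rangle\subseteq F$.

Suppose that $E$ misses the diagonal. Let $\hat E\subset V\times V$ be the closure of the set of pairs of vectors representing points of $E$. It is a cone of dimension $\dim E+2$, and it meets the kernel of the sum $V\times V\to V$ only at the origin. So the sum is a finite map from $\hat E$ to the affine cone over $F$. This gives $\dim E+2\leq\dim F+1$, a contradiction. Thus $E$ contains a point $(x,x)$, that is, $(x^{(k+1)},w)\in Z$.
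\end{proof}

\subsection{Proof of Theorem \ref{THM:lc}}
\label{SUBS:prooflc}
Set $S=(V^\circ)^{e-1}$, $s=(e-1)N$ and $D=\{\delta=0\}\subseteq S$. The incidence scheme $I^\circ$ of $M$ is
$$G^\circ=\{(x_1,\dots,x_e)\in(V^\circ)^e \ | \ b(x_1,\dots,x_e)=0\},$$
and the projection $\pi:G^\circ\to S$ forgets $x_1$. The symmetric group $\mathfrak S_e$ and the torus $(\bC^*)^e$ act on $G^\circ[m]$. The torus, being connected, preserves each irreducible component. We abbreviate $x'=(x_3,\dots,x_e)$.

\begin{definition}
An irreducible component of $G^\circ[m]$ \emph{reaches} an open set $O\subseteq S$ if it has a base point $(x_1,x_2,x')$ such that $(\alpha x_1+\beta x_2,x')\in O$ for some $\alpha,\beta\in\bC$.
\end{definition}

The next two propositions will be used for both parts of Theorem A.

\begin{proposition}
\label{PROP:fibreproduct}
Let $O\subseteq S$ be a non-empty open set over which the conditions of Lemma \ref{LEM:jets}(1) hold, and let $C$ be a component of $G^\circ[m]$ which reaches $O$. Then:
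\begin{enumerate}[(a)]
\item $\dim C=ms$;
\item if $n\geq1$, $D$ is irreducible and $D\cap O$ is non-empty and normal with canonical singularities, then $C$ dominates $V^{e-2}$ through the projection to $x'$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the coordinates $u=x_1+x_2$ and $v=x_1-x_2$. Since $b$ is symmetric, the equation of $G^\circ$ becomes
\begin{equation}
\label{EQ:fibreproduct}
b(u,u,x')=b(v,v,x').
\end{equation}
Rescaling $x_1$ and $x_2$ by general constants, we see that $(u,x')$ and $(v,x')$ both belong to $O[m]$ for a general jet of $C$. The torus element $x_2\mapsto-x_2$ preserves $C$ and exchanges $u$ and $v$. Hence, on a dense open subset $C'$ of $C$, the functions $\kappa(u,x')$ and $\kappa(v,x')$ have the same constant value $j$.

Consider the map $\rho:C'\to C_{m,j}\subseteq O[m]$ given by $(u,x')$. A fibre of $\rho$ is contained in the scheme of solutions $v\in V\otimes R_m$ of \eqref{EQ:fibreproduct}, with $u$ and $x'$ fixed. The tangent space of this scheme at $v$ is the kernel of $M(v,x')$, which has dimension $j$. Therefore
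$$\dim C\leq j+\dim\rho(C')\leq j+\dim C_{m,j}\leq ms.$$
Counting equations gives $\dim C\geq ms$, so (a) holds and $\rho(C')$ is dense in a component of $C_{m,j}$ of codimension $j$.

In case (b), it follows that $\rho(C')$ dominates $O$ if $j=0$, and dominates $D$ if $j\geq1$, by Lemma \ref{LEM:jets}(2). Both $O$ and $D$ dominate $V^{e-2}$, the latter because $\delta(\cdot,x')$ always has a zero in $\bP^n$.
\end{proof}

\begin{proposition}
\label{PROP:reach}
Let $\cB$ be a non-empty set of irreducible components of the schemes $G^\circ[m]$, $m\geq1$, which is stable under $\mathfrak S_e$. Let $Z\subseteq G^\circ$ be the closure of the set of all their base points. Then $O=S\setminus\pi(Z)$ is open, and some member of $\cB$ reaches $O$. In particular, $O\neq\emptyset$.
\end{proposition}

\begin{proof}
Being stable under the torus, $Z$ is the preimage of a closed subset $\bar Z$ of $(\bP^n)^e$. So $\pi(Z)$ is closed. Suppose that no member of $\cB$ reaches $O$. The condition that $(\alpha x_1+\beta x_2,x')\notin O$ for all $\alpha,\beta$ is closed, so it holds at every point of $Z$. This says that $\bar Z$ satisfies the hypotheses of Lemma \ref{LEM:diagonal}. Hence $G^\circ$ contains a point $(x,\dots,x)$, against \eqref{EQ:nondeg}.
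\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:lc}]
Let $\cB$ be the set of components of $G^\circ[m]$ of dimension greater than $ms$, for all $m$. Suppose that $\cB\neq\emptyset$, and let $O$ be as in Proposition \ref{PROP:reach}. No member of $\cB$ contains a jet lying over $O$, so condition (iv) of Lemma \ref{LEM:jets}(1) holds over $O$. Some member of $\cB$ reaches $O$, and this contradicts Proposition \ref{PROP:fibreproduct}(a). Thus $\cB=\emptyset$, and we conclude by Lemma \ref{LEM:jets}(1) and Remark \ref{REM:cones}.
\end{proof}

\begin{remark}
For a smooth form $f$, the scheme $G=\{f(x_1,\dots,x_{d-1},\cdot)=0\}\subset V^{d-1}$ is the one produced by Weyl differencing in the circle method \cite{Bir}. An upper bound for the dimension of its jet schemes is used in \cite[Lemma 4.1]{Gla}. Theorem \ref{THM:lc} and Lemma \ref{LEM:jets}(1) give the exact value, $\dim G[m]=m(d-2)N$.
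\end{remark}

\subsection{Quadric bundles}
Let $S$ be a smooth variety, $E$ a vector bundle and $L$ a line bundle on $S$, and let $Q:\Sym^2E\to L$ be a quadratic form. We say that $Q$ has \emph{smooth total space} if its zero scheme is a smooth divisor in the bundle $\bP(E)$ of lines of $E$. Flatness over $S$ is not required. The discriminant $\Delta$ is the zero scheme of $\det Q$. We now prove Theorem B.

\begin{theorem}
\label{THM:quadrics}
Assume that $Q$ has smooth total space. Then $\Delta$ is a divisor, $(S,\Delta)$ is log canonical, and $\mld_Y(S,\Delta)=\codim_SY-k$ for every irreducible closed $Y\subsetneq S$ along which $Q$ has general corank $k$.

In particular, $\Delta$ is normal with canonical singularities if and only if, for every $k\geq2$, the locus where $Q$ has corank at least $k$ is empty or has codimension greater than $k$.
\end{theorem}

\begin{proof}
There is nothing to prove where $Q$ is non-degenerate. Let $p\in S$ be a point where $Q$ has a kernel $K$ of dimension $k\geq1$. Near $p$, the form $Q$ is the orthogonal sum of a non-degenerate form and of a symmetric $k\times k$ matrix $Q'$ vanishing at $p$. Let $\mu:T_pS\to\Sym^2K^*$ be the differential of $Q'$. The smoothness of the total space along $\bP(K)$ means that the quadrics $\mu(\tau)$ have no common zero in $\bP(K)$. Hence there is a subspace $U\subseteq T_pS$ of dimension $k$ with the same property. Note that $\mu$ is injective on $U$, since fewer than $k$ quadrics always have a common zero in $\bP(K)$.

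The map $b:K\times K\to U^*$ given by $b(x,y)(\tau)=\mu(\tau)(x,y)$ satisfies \eqref{EQ:nondeg}. The scheme
$$\{(\tau,y)\in U\times K \ | \ \mu(\tau)(y,\cdot)=0\}$$
is the incidence scheme $I$ of two matrices: the transpose of $b(\cdot,y)$, over $K$, and $\mu(\tau)$, over $U$. By Theorem \ref{THM:lc} and Lemma \ref{LEM:jets}(1), applied to each of them in turn, $\det\mu_{|U}$ is non-zero and defines a log canonical pair on $U$, hence on $\bP(U)$.

Take local coordinates $z_1,\dots,z_s$ at $p$ such that $S'=\{z_{k+1}=\dots=z_s=0\}$ has tangent space $U$, and let $B_i=\{z_i=0\}$. The divisor $\Delta_{|S'}$ has multiplicity $k=\dim S'$ at $p$, and its tangent cone is defined by $\det\mu_{|U}$. On the blow-up of $S'$ at $p$, the crepant pull-back of $\Delta_{|S'}$ is therefore its strict transform plus the exceptional divisor $\bP(U)$. By Theorem \ref{THM:known}(a), the pair $(S',\Delta_{|S'})$ is log canonical at $p$. Repeated use of the same result shows that
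\begin{equation}
\label{EQ:boundary}
(S,\Delta+B_{k+1}+\dots+B_s)\quad\mbox{is log canonical near } p.
\end{equation}
In particular, $(S,\Delta)$ is log canonical.

Now let $p$ be a general point of $Y$ and let $c=\codim_SY$. Since $Q'$ vanishes on $Y$, we have $T_pY\subseteq\ker\mu$, so $T_pY\cap U=0$. Thus $c\geq k$, and we can choose the coordinates so that moreover $Y=\{z_1=\dots=z_c=0\}$. Then $c-k$ of the divisors $B_i$ in \eqref{EQ:boundary} contain $Y$, and $a(F;S,\Delta)\geq c-k$ for every $F$ with centre $Y$. The blow-up of $Y$ gives equality, because $\Delta$ has multiplicity $k$ along $Y$. The last statement follows from Theorem \ref{THM:known}(b).
\end{proof}

\begin{remark}
\label{REM:polarquadrics}
For a smooth cubic $f$, the divisor $\{f(x,y,y)=0\}\subset\bP^n\times\bP^n$ is a projective bundle over the second factor, so it is smooth. Over the first factor it is a quadric bundle with discriminant $\cH_f$. Thus $\mld_{[x]}(\bP^n,\cH_f)=\rk H_f(x)-1$ at every point $[x]$.
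\end{remark}

\section{Canonical singularities}
\label{SEC:canonical}

From now on $n\geq2$. If $f$ is TS, the matrix defining $\tH_f$ is block diagonal, so $\tH_f$ is reducible. To obtain Theorem A(2), it remains to prove the following.

\begin{theorem}
\label{THM:canonical}
If $f$ is a smooth form of degree $d\geq3$ which is not TS, then $\tH_f$ is irreducible and normal with canonical singularities.
\end{theorem}

\subsection{Cubics}
Let $f$ be a smooth cubic. In view of Theorem \ref{THM:quadrics}, we have to study the Hessian loci of maximal dimension.

\begin{proposition}
\label{PROP:loci}
If $\dim\cD_r(f)=r-1$ for some $r$ with $1\leq r\leq n-1$, then $f$ is TS.
\end{proposition}

The case $r=1$ is in \cite{BF}. For $n\leq5$, the cases $r=n-1$ and $r=2$ are in \cite{BFP2} and \cite{Bri} respectively.

Consider the cone $G=\{(x,y)\in V\times V \ | \ xy=0\}$. By smoothness, the maps $(x,y)\mapsto x\pm y$ are finite on $G$. So $G$ is a complete intersection of pure dimension $N$, and the sum maps each of its components onto $V$.

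Let $\Lambda\subseteq V$ be an irreducible closed subset, and let $k=\dim K_x$ for $x\in\Lambda$ general. The spaces $\{x\}\times K_x$, for $x$ general, sweep out an irreducible subvariety $G_\Lambda\subseteq G$ of dimension $\dim\Lambda+k$. Hence $\dim\Lambda+k\leq N$. When equality holds, we say that $\Lambda$ is \emph{extremal of corank $k$}. As observed in \cite{BFP2}, the components of $G$ are exactly the $G_\Lambda$ with $\Lambda$ extremal. In particular, extremal subvarieties are cones. The components of $\{h_f=0\}\subset V$ are extremal of corank one.

\begin{lemma}
\label{LEM:splitting}
Let $\Lambda$ be extremal, let $x\in\Lambda$ be general, and set $T=T_x\Lambda$ and $K=K_x$. Then $V=T\oplus K$ and $f(T,K,K)=0$. Moreover, the cubic $g=f_{|K}$ is smooth.
\end{lemma}

\begin{proof}
The map $x\mapsto x^2$ is finite, so its restriction to $\Lambda$ has injective differential at a general point. This means that $T\cap K=0$, and the dimensions add up to $N$. Given $\tau\in T$ and $y\in K$, choose a curve $x(t)$ in $\Lambda$ through $x$ with tangent vector $\tau$, and vectors $y(t)\in K_{x(t)}$ with $y(0)=y$. Differentiating $x(t)y(t)=0$, we get
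\begin{equation}
\label{EQ:firstorder}
\tau y+x\dot y=0.
\end{equation}
Evaluating on $K$ gives $f(T,K,K)=0$. So, for $0\neq y\in K$, the non-zero functional $y^2$ vanishes on $T$, and therefore it does not vanish on $K$.
\end{proof}

We keep this notation and identify $K^*$ with the annihilator of $T$. The bilinear form $\langle\tau,\tau'\rangle=f(x,\tau,\tau')$ is non-degenerate on $T$. For $y\in K$, define a self-adjoint operator $A_y$ on $T$ by
$$\langle A_y\tau,\tau'\rangle=f(y,\tau,\tau').$$
Then $\tau y=x\,(A_y\tau)$ in $V^*$, since both sides vanish on $K$. So \eqref{EQ:firstorder} says that $\dot y\equiv-A_y\tau$ modulo $K$.

\begin{lemma}
\label{LEM:operators}
In the above situation, we have:
\begin{enumerate}[(a)]
\item there is a linear map $B:K^*\to\End(T)$ with $A_y^2=B(y^2)$ for all $y\in K$, and its image commutes with every $A_y$;
\item for $y\in K$ general, the kernel and the image of $A_y$ intersect trivially;
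\item for $y\in K$ general, $A_y$ has no pair of opposite non-zero eigenvalues.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) With $x(t)$ and $y(t)$ as above, Lemma \ref{LEM:splitting} gives $f(\dot x(t),y(t),y(t))=0$ for all small $t$. Differentiating at $t=0$, we find
$$f(\ddot x,y,y)=-2f(\tau,\dot y,y)=2\langle A_y^2\tau,\tau\rangle.$$
The vector $\ddot x$ does not depend on $y$. Polarizing in $\tau$, we see that every entry of $A_y^2$ is a linear function of $y^2$, and this defines $B$.

Write $y^2=\sum q_i(y)\xi_i$ in a basis $\{\xi_i\}$ of $K^*$. Then $\sum q_i(y)[B(\xi_i),A_y]=[A_y^2,A_y]=0$. Since $g$ is smooth, the quadrics $q_i$ form a regular sequence and have no linear syzygies. So all the commutators vanish.

(b) The pair $(y,x)$ is a general point of a component $G_{\Lambda'}$ of $G$, where $\Lambda'$ is the closure of the second projection of $G_\Lambda$. The vectors $(\tau,-A_y\tau)$ are tangent to $G_\Lambda$, so the image of $A_y$ is contained in $T_y\Lambda'$. The kernel of $A_y$ is contained in $K_y$. It is then enough to apply Lemma \ref{LEM:splitting} to $\Lambda'$.

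(c) Let $G'\subseteq G_\Lambda$ be the dense open set where $x$ is as in Lemma \ref{LEM:splitting} and $h_g(y)\neq0$. It is stable under rescaling of $y$. Suppose that (c) fails. Then the locus in $G'$ where both $1$ and $-1$ are eigenvalues of $A_y$ meets the general orbit of this $\bC^*$-action. So it has a component $\Sigma$ of dimension at least $N-1$.

With respect to $V=T\oplus K$, the bilinear form $f(x\pm y,\cdot,\cdot)$ is block diagonal, with blocks $\langle(1\pm A_y)\cdot,\cdot\rangle$ and $\pm g(y,\cdot,\cdot)$. Hence $u=x+y$ and $v=x-y$ map $\Sigma$ into $\{h_f=0\}$. Having finite fibres, each of these maps dominates a component of this hypersurface. At a general point of $\Sigma$, their differentials are thus onto the tangent spaces $T_u$ and $T_v$ of $\{h_f=0\}$. Differentiating the identity $u^2=v^2$ along $\Sigma$ and using Lemma \ref{LEM:splitting}, we obtain
$$uV=uT_u=vT_v=vV.$$
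Taking annihilators, $K_u=K_v\neq0$. A non-zero vector of this space belongs to $K_x\cap K_y$, and this contradicts $h_g(y)\neq0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PROP:loci}]
By hypothesis there is an extremal $\Lambda$ of corank $k$ with $2\leq k<N$. We choose it with $k$ as large as possible, and we fix a general $x\in\Lambda$.

The elements $y^2$ span $K^*$, so by Lemma \ref{LEM:operators}(a) the operators $B(\xi)$ commute with each other. For $p\in K$, let $T(p)$ be their common generalized eigenspace on which $B(\xi)$ has the eigenvalue $\xi(p)$. Then $T=\bigoplus_pT(p)$, each $T(p)$ is stable under the $A_y$, and the only eigenvalue of $A_y^2$ on $T(p)$ is $g(p,y,y)$.

On $T(0)$ every $A_y$ is nilpotent. By Lemma \ref{LEM:operators}(b), it vanishes there for general $y$, hence for all $y$. Note that $T(0)\neq0$, since $x\in T$ and $A_yx=0$.

Now take $p\neq0$ with $T(p)\neq0$. By Lemma \ref{LEM:operators}(c), for general $y$, hence for all $y$, the operator $A_y$ has a single eigenvalue on $T(p)$. This eigenvalue is the linear form $\alpha_p(y)=\tr(A_{y|T(p)})/\dim T(p)$. Therefore $g(p,y,y)=\alpha_p(y)^2$, that is,
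\begin{equation}
\label{EQ:rankone}
py=\alpha_p(y)\,\alpha_p\qquad\mbox{for all } y\in K.
\end{equation}
As $p^2\neq0$, we have $\alpha_p(p)\neq0$. If $\alpha_p(y)=0$, then $A_pA_y+A_yA_p=2B(py)=0$. Since $A_p$ and $-A_p$ have no common eigenvalue on $T(p)$, we deduce that
\begin{equation}
\label{EQ:vanishing}
A_y=0 \mbox{ on } T(p)\qquad\mbox{for all } y\in\ker\alpha_p.
\end{equation}

Let $p_1,\dots,p_l$ be representatives, up to proportionality, of the vectors $p\neq0$ with $T(p)\neq0$. Set $\alpha_i=\alpha_{p_i}$, and let $T_i$ be the sum of the $T(p)$ with $p$ a non-zero multiple of $p_i$. The map $p\mapsto g(p,\cdot,\cdot)$ is injective, so $\alpha_p$ and $\alpha_{p'}$ are proportional exactly when $p$ and $p'$ are. By \eqref{EQ:rankone}, $\alpha_i(p_j)\alpha_i=\alpha_j(p_i)\alpha_j$, and so $\alpha_i(p_j)=0$ for $i\neq j$. Hence
$$K=\bC p_1\oplus\dots\oplus\bC p_l\oplus K',\qquad K'=\bigcap_i\ker\alpha_i.$$
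By \eqref{EQ:rankone} and \eqref{EQ:vanishing}, the product of $K'$ with $T\oplus\bC p_1\oplus\dots\oplus\bC p_l$ is zero. If $K'\neq0$, this shows that $f$ is TS.

Suppose then that $K'=0$, that is, $l=k$, for general $x$. By the same equations,
$$K_{p_1}\supseteq T(0)\oplus\bigoplus_{i=2}^k(T_i\oplus\bC p_i),\qquad\mbox{so}\qquad \dim K_{p_1}\geq2k-1>k.$$
For $y=\sum c_ip_i$ with $c_1\neq0$, the pair $(c_1p_1,\ x+y-c_1p_1)$ therefore lies in the constructible set
$$G''=\{(a,w)\in G \ | \ k<\dim K_a<N\},$$
and its sum is $x+y$. These sums are dense in $V$, so $\dim G''=N$. Thus $G''$ contains the general point of a component of $G$, against the maximality of $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:canonical} for $d=3$]
By Proposition \ref{PROP:loci}, for $k\geq2$ the locus $\cD_{N-k}(f)$ is empty or has codimension greater than $k$. By Theorem \ref{THM:quadrics} and Remark \ref{REM:polarquadrics}, $\cH_f$ is normal with canonical singularities. Being connected, it is irreducible.
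\end{proof}

For a smooth cubic which is not TS, Lemma \ref{LEM:jets}(2) now shows that $\Gamma_f$ is irreducible. Both projections $\pi_1,\pi_2:\Gamma_f\to\cH_f$ are birational, and $\Gamma_f$ is the closure of the graph of $\iota_f=\pi_2\circ\pi_1^{-1}$. We will need twice that this correspondence determines the cubic.

\begin{lemma}
\label{LEM:Gammadetermines}
Let $f$ and $g$ be smooth cubics, with $f$ not TS. If $\Gamma_g=(\mathrm{id}\times\beta)(\Gamma_f)$ for some $\beta\in\mathrm{GL}(V)$, then $g$ is a multiple of $f$.
\end{lemma}

\begin{proof}
The complete intersection $G$ associated with $f$ has three components: $\{x=0\}$, $\{y=0\}$ and the cone over $\Gamma_f$. It is smooth at the general point of each of them, so it is reduced. For every $z$, the bilinear form $g(x,\beta y,z)$ vanishes on $G$, so it is a linear combination of the equations of $G$. Hence $g(x,y,z)=f(x,\beta^{-1}y,\gamma z)$ for some $\gamma\in\End(V)$, which is invertible because $g$ is smooth. The symmetry of $g$ in $x,y$ gives $\beta^{-1}\in\cC(f)$, and its symmetry in $x,z$ gives $\gamma\in\cC(f)$. Both are scalars by Lemma \ref{LEM:centre}.
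\end{proof}

\subsection{Higher degrees}
We first show that a general polar cubic of $f$ is not TS. The results of Subsection \ref{SUBS:prooflc} will then take care of the special polars.

\begin{proposition}
\label{PROP:polar}
Let $f$ be a smooth form of degree $d\geq4$ which is not TS. For $a\in V$ general, the polar $g=f(a,\cdot,\dots,\cdot)$ is smooth and not TS.
\end{proposition}

\begin{proof}
For $a$ in a dense open set, $g$ is smooth by Bertini's theorem, $h_f(a)\neq0$, and $\cC(g)$ has constant dimension $r$. Suppose that $r\geq2$. Locally on this set, the summands $V_1,\dots,V_r$ given by Lemma \ref{LEM:centre} are the eigenspaces of a holomorphic family of elements of $\cC(g)$, so they vary holomorphically with $a$.

Write $a=\sum a_i$ with $a_i\in V_i$, and set
$$\langle u,v\rangle=f(a,\dots,a,u,v),\qquad \lambda=\langle a,\cdot\rangle.$$
The form $\langle\cdot,\cdot\rangle$ is non-degenerate, and the $V_i$ are mutually orthogonal for it. On $V_i$ it equals $g(a_i,\dots,a_i,\cdot,\cdot)$. Hence $a_i\neq0$, and $\lambda$ is non-zero on each $V_i$.

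For $v\in V_i$, we extend $v$ to nearby values of $a$ by applying the projector onto $V_i$. The derivative of this extension in a direction $u\in V$ has the form $\dot v=\sum_{j\neq i}\theta_{ij}(u,v)$, with $\theta_{ij}(u,v)\in V_j$ bilinear in $u$ and $v$. Let $z\in V_j$ with $j\neq i$, and let $w$ stand for $d-3$ further vectors, each in some summand. Differentiating $f(a,v,z,w)=0$, we get
\begin{equation}
\label{EQ:polar1}
f(u,v,z,w)=-g(\theta_{ij}(u,v),z,w)-g(v,\theta_{ji}(u,z),w).
\end{equation}
The right-hand side vanishes unless the vectors of $w$ all lie in $V_i$ or all lie in $V_j$. Consequently:
\begin{itemize}
\item $f$ vanishes when three of its arguments come from distinct summands;
\item if $d\geq5$, it also vanishes when at least two arguments come from $V_i$ and at least two from $V_j$.
\end{itemize}
Take $u$ and $w$ in $V_j$. As the left-hand side of \eqref{EQ:polar1} is symmetric in $u$ and $z$, the map $u\mapsto\theta_{ij}(u,v)$ belongs to $\cC(g_{|V_j})=\bC$. So there is $\ell_{ij}\in V_i^*$ such that, for $v\in V_i$ and $u,z_1,\dots,z_{d-1}\in V_j$,
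\begin{equation}
\label{EQ:polar2}
\theta_{ij}(u,v)=\ell_{ij}(v)u,\qquad f(v,z_1,\dots,z_{d-1})=-\ell_{ij}(v)\,g(z_1,\dots,z_{d-1}).
\end{equation}
The equality $f(a,v,z_1,\dots,z_{d-2})=0$ now reads
\begin{equation}
\label{EQ:polar3}
f(a_i,v,z_1,\dots,z_{d-2})=\ell_{ij}(v)\,g(a_j,z_1,\dots,z_{d-2}).
\end{equation}
If $d\geq5$, the left-hand side is zero. Then all the $\ell_{ij}$ vanish and $f$ is TS, a contradiction.

Let then $d=4$, and take $u,v\in V_i$ and $z,z'\in V_j$. By \eqref{EQ:polar3} and its analogue with $i$ and $j$ exchanged,
$$\ell_{ij}(v)\lambda(z)=f(a_i,v,a_j,z)=\ell_{ji}(z)\lambda(v).$$
So $\ell_{ij}=c_{ij}\lambda_{|V_i}$, where $c_{ij}=c_{ji}$ is a holomorphic function of $a$. By \eqref{EQ:polar1} with $w=a_j$ and by \eqref{EQ:polar3},
$$\langle\theta_{ij}(u,v),z\rangle=-f(u,v,z,a_j)=-c_{ij}\lambda(z)\langle u,v\rangle.$$
Hence $\theta_{ij}(u,v)=-c_{ij}\langle u,v\rangle a_j$. From \eqref{EQ:polar1} and \eqref{EQ:polar2} we obtain
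\begin{equation}
\label{EQ:polar4}
f(u,v,z,z')=c_{ij}\langle u,v\rangle\langle z,z'\rangle,\qquad f(u,v,v,z)=-c_{ij}\lambda(z)\,g(u,v,v).
\end{equation}
For $i,j,k$ distinct, \eqref{EQ:polar1} also gives $\theta_{jk}(u,z)=0$, because $f(u,z,V_k,V_k)=0$. Summing up, the derivatives in a direction $u\in V_i$ are
\begin{equation}
\label{EQ:polar5}
\dot v=-\langle u,v\rangle\sum_{j\neq i}c_{ij}a_j\quad(v\in V_i),\qquad \dot z=c_{ij}\lambda(z)u\quad(z\in V_j,\ j\neq i).
\end{equation}

\underline{Claim: $r=2$ and $c_{12}\neq0$.} Let $i,j,k$ be distinct, and take $u,v\in V_i$, $z\in V_j$ and $z'\in V_k$. Differentiating $f(v,v,z,z')=0$ in the direction $u$, by \eqref{EQ:polar4} and \eqref{EQ:polar5} we get
$$-2c_{ij}c_{ik}\lambda(z)\lambda(z')\,g(u,v,v)=0,$$
so $c_{ij}c_{ik}=0$. Thus, in the graph on $\{1,\dots,r\}$ whose edges are the pairs with $c_{ij}\neq0$, every vertex has at most one neighbour. This graph is connected by \eqref{EQ:polar4}, since $f$ is not TS. The claim follows.

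\smallskip
Set $c=c_{12}$. Smooth binary cubics are TS, so neither summand has dimension $2$. As $N\geq3$, we can assume that $\dim V_1\geq3$. Fix $z\in V_2$ with $\langle z,z\rangle=1$, and take $u,v\in V_1$. We differentiate $f(v,v,z,z)=c\langle v,v\rangle\langle z,z\rangle$ in the direction $u$. The derivatives of $\langle v,v\rangle$ and $\langle z,z\rangle$ are $2g(u,v,v)$ and $0$. Using \eqref{EQ:polar4} and \eqref{EQ:polar5} on the left-hand side, we find
$$2c^2\langle u,v\rangle\lambda(v)-2c^2\lambda(z)^2g(u,v,v)=(\partial_uc)\langle v,v\rangle+2c\,g(u,v,v),$$
that is,
$$2c\left(1+c\lambda(z)^2\right)g(u,v,v)=2c^2\langle u,v\rangle\lambda(v)-(\partial_uc)\langle v,v\rangle.$$
For $u\neq0$ the right-hand side is a non-zero quadratic form in $v$, because its first term has rank $1$ or $2$, while $\langle v,v\rangle$ has rank at least $3$. So the coefficient on the left is non-zero. Since $\dim V_1\geq3$, there is a non-zero $v\in V_1$ with $\lambda(v)=\langle v,v\rangle=0$. Then $g(u,v,v)=0$ for all $u\in V_1$, hence for all $u\in V$, against the smoothness of $g$.
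\end{proof}

Let $f$ be as in Proposition \ref{PROP:polar}. We use the notation of Subsection \ref{SUBS:prooflc} with $e=d-1$, so that $D=\{\delta=0\}$ is the preimage of $\tH_f$ in $S=(V^\circ)^{e-1}$. Let $\Omega\subseteq V^{e-2}$ be the set of those $x'$ for which the cubic $f_{x'}=f(x',\cdot,\cdot,\cdot)$ is smooth and not TS. It is open by Lemma \ref{LEM:centre}, and non-empty by repeated use of Proposition \ref{PROP:polar}. Up to a constant, $\delta(\cdot,x')$ is the Hessian polynomial of $f_{x'}$.

\begin{lemma}
\label{LEM:irreducible}
The polynomial $\delta$ is irreducible.
\end{lemma}

\begin{proof}
By the case of cubics, $\delta$ is irreducible in any one of its vector variables when the other ones are general. So each vector variable occurs in exactly one irreducible factor. The resulting partition of the variables is invariant under all permutations. Hence, if $\delta$ is reducible, each factor involves a single variable. In this case all the cubics $f_{x'}$, for $x'\in\Omega$, have the same Hessian $\cH$.

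Their Steiner involutions define a rational map $V^{e-2}\times\cH\dashrightarrow\cH$, which is dominant for each $x'\in\Omega$. If it depended on $x'$, its restriction to a general line of $V^{e-2}$ would give a rational curve through the general point of $\cH$. This is impossible, as $\cH$ is a Calabi-Yau variety. So $\Gamma_{f_{x'}}$ is constant for $x'$ general, and by Lemma \ref{LEM:Gammadetermines} all the $f_{x'}$ are proportional. But they include the $N$ linearly independent derivatives of a smooth quartic polar of $f$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:canonical} for $d\geq4$]
Over $V^\circ\times\Omega$, the quadric bundle $f(x_2,x',y,y)=0$ has smooth total space, by Remark \ref{REM:polarquadrics}. By Proposition \ref{PROP:loci}, its loci of corank at least $k\geq2$ are empty or have codimension greater than $k$. Theorem \ref{THM:quadrics} shows that $D$ is normal with canonical singularities over $\Omega$. By Lemmas \ref{LEM:irreducible} and \ref{LEM:jets}(2), the part of $G^\circ[m]$ lying over $\Omega$ is irreducible. We call its closure the \emph{main component} of $G^\circ[m]$.

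The main component is the only one dominating $V^{e-2}$, so it is stable under the exchange of $x_1$ and $x_2$. It is also the only one dominating $D$, so it is stable under the permutations of $x_2,\dots,x_e$. Thus it is stable under $\mathfrak S_e$, and so is the set $\cB$ of all the other components of the schemes $G^\circ[m]$.

Suppose that $\cB\neq\emptyset$, and let $O$ be as in Proposition \ref{PROP:reach}. It contains $V^\circ\times\Omega$. For every $m$, the part of $G^\circ[m]$ lying over $O$ is irreducible. By Lemma \ref{LEM:jets}(2), $D\cap O$ is normal with canonical singularities. Some member of $\cB$ reaches $O$, and by Proposition \ref{PROP:fibreproduct}(b) it dominates $V^{e-2}$. So it is a main component, which is absurd.

Therefore every $G^\circ[m]$ is irreducible. By Lemma \ref{LEM:jets}(2), $D$ is normal with canonical singularities. The same holds for $\tH_f$, over which $D$ is a torus bundle.
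\end{proof}

\begin{remark}
\label{REM:example}
One cannot replace $\tH_f$ with $\cH_f$ in Theorem A. For $d\geq4$, the ternary form $x^d+xy^{d-1}+yz^{d-1}$ is smooth, and it is not TS, since none of its first polars is a power of a linear form. Its Hessian polynomial is divisible by $z^{d-3}$. Smoothness cannot be dropped either: the Hessian of a cuspidal plane cubic contains a double line.
\end{remark}

\section{An application: the birational reconstruction of a cubic from its Hessian}
\label{SEC:reconstruction}

By \cite[Theorem B]{BFP1}, the correspondence $\Gamma_f$ is smooth for a general cubic $f$. This is the only generality assumption needed in Theorem C.

\begin{theorem}
\label{THM:torelli}
Let $f$ and $g$ be smooth cubics, with $n\geq4$, and assume that $\Gamma_f$ is smooth. Every birational map $\psi:\cH_f\dashrightarrow\cH_g$ is equal to $\alpha$ or to $\alpha\circ\iota_f$, for a projectivity $\alpha$ with $\alpha(V(f))=V(g)$. Moreover, if $\cH_g=\cH_f$, then $[g]=[f]$.
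\end{theorem}

\begin{proof}
The variety $\Gamma=\Gamma_f$ is a smooth complete intersection of $n+1$ divisors of type $(1,1)$, of dimension $n-1\geq3$. So its canonical bundle is trivial. By the Lefschetz theorem (see \cite[Section 7.1]{Laz}), it is connected and its Picard group is freely generated by the classes $L_i=\pi_i^*\cO(1)$. In particular $\cH_f$ is irreducible, and so is $\cH_g$. Hence neither cubic is TS, and both Hessians are normal with canonical singularities by Theorem A.

\smallskip
\underline{Step 1: a linear system without fixed components on $\Gamma$ has nef class.} Symmetric matrices of corank at least $2$ have codimension $3$, so $\dim\cD_{n-1}(f)\geq n-3$. Thus $\Gamma$ contains a divisor covered by lines contracted by $\pi_1$. These lines have degree $0$ on $L_1$ and degree $1$ on $L_2$, and the general one is not in the base locus. So, if the class is $aL_1+bL_2$, we have $b\geq0$. In the same way $a\geq0$.

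\smallskip
\underline{Step 2: $\psi$ equals $\alpha$ or $\alpha\circ\iota_f$ for some projectivity $\alpha$.} We use the standard comparison of minimal models. Let $X$ be a smooth projective variety with birational morphisms $p:X\to\Gamma$ and $q:X\to\cH_g$ resolving $\psi\circ\pi_1$. Since $\Gamma$ is smooth, the unique effective canonical divisor of $X$ contains all the $p$-exceptional divisors. Since $\cH_g$ has canonical singularities and trivial canonical bundle, this canonical divisor is $q$-exceptional.

The class $L=p_*q^*\cO(1)=aL_1+bL_2$ has $a,b\geq0$ by Step 1. Write $p^*L=q^*\cO(1)+F$, with $F$ effective and $p$-exceptional. Then $F$ is $q$-exceptional and $q$-nef, so $F=0$ by the negativity lemma \cite[Lemma 3.39]{KM}. Therefore
$$n+1=L^{n-1}\geq a^{n-1}L_1^{n-1}+b^{n-1}L_2^{n-1}=(a^{n-1}+b^{n-1})(n+1),$$
and $L=L_i$ for some $i\in\{1,2\}$. As $\cH_f$ is normal, $H^0(\Gamma,L_i)=V^*$. It follows that $\psi\circ\pi_1=\alpha\circ\pi_i$ for a projectivity $\alpha$.

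\smallskip
\underline{Step 3: $\alpha$ maps $V(f)$ onto $V(g)$.} Replacing $g$ with $g\circ\alpha$, it is enough to prove the last statement of the theorem. So assume that $\cH_g=\cH_f$, and apply Step 2 to the birational map $\iota_g$. It is not a projectivity, because the closure $\Gamma_g$ of its graph has positive-dimensional fibres over $\cD_{n-1}(g)\neq\emptyset$. Hence $\iota_g=\beta\circ\iota_f$ for a projectivity $\beta$, and $\Gamma_g=(\mathrm{id}\times\beta)(\Gamma_f)$. By Lemma \ref{LEM:Gammadetermines}, $[g]=[f]$.
\end{proof}

In particular, the Hessian map is birational onto its image for cubics in $\bP^n$ with $n\geq4$, as predicted in \cite{CO}.

\section{Hessians and stability}
\label{SEC:stability}

We conclude with Theorem D. The link between log canonicity and GIT stability used in the proof is well known (see for example \cite[Section 10]{Hac}).

\begin{theorem}
For every smooth cubic $f$, with $n\geq2$, the form $h_f$ is semistable for the action of $\mathrm{SL}(V)$. It is stable if and only if $f$ is not TS.
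\end{theorem}

\begin{proof}
Choose coordinates on $V$ and integral weights $w_0,\dots,w_n\geq0$, with greatest common divisor $1$ and at least one of them zero. Let $w(h_f)$ be the least weight of a monomial of $h_f$. The degree of $h_f$ equals the number of variables. So, by the Hilbert-Mumford criterion, $h_f$ is semistable if and only if $\sum w_i-w(h_f)\geq0$ for all such choices, and it is stable if and only if the inequality is always strict.

The number $\sum w_i-w(h_f)$ is the log discrepancy, for the pair $(\bP^n,\cH_f)$, of the toric divisor defined by the weights. It is non-negative by Theorem A(1). If $f$ is not TS, then by Theorem A(2) and Theorem \ref{THM:known}(b) the only divisor with log discrepancy zero is $\cH_f$ itself. The centre of a toric divisor is a linear subspace, so $h_f$ is stable.

If $f=f_1+f_2$ is TS, with $V=V_1\oplus V_2$, then $h_f=h_{f_1}h_{f_2}$. This form is fixed by the one-parameter subgroup of $\mathrm{SL}(V)$ acting with weight $\dim V_2$ on $V_1$ and with weight $-\dim V_1$ on $V_2$. So it is not stable.
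\end{proof}

The Hessian map is equivariant and sends all smooth cubics to the semistable locus. It therefore descends to a morphism between the quotients, and this completes the proof of Theorem D.

\end{document}
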